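# The C\*-algebra of a completely solvable Lie group and the foliation by coadjoint orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dimension of the coadjoint orbits of a completely solvable Lie group $G$ defines a canonical composition series of $C^*(G)$, whose subquotients have in general non-Hausdorff spectra. We determine these subquotients. The one belonging to the orbits of dimension $2d$ is $\mathrm{Aut}(G)$-equivariantly Morita equivalent to the C\*-algebra of the foliation by these orbits, twisted by the prequantum line bundle and the symplectic spinors. Its Fourier transform is spanned by integrals of coherent states over the orbits. As a consequence, the C\*-algebra of every simply connected solvable Lie group, of type I or not, has a canonical finite composition series whose subquotients are Morita equivalent to explicit twisted groupoid algebras.

## 1. Introduction

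An element $a$ of a group C\*-algebra $C^*(G)$ is determined by its Fourier transform, the operator field $\hat a=(\pi(a))_{\pi\in\widehat G}$. To describe $C^*(G)$ is to say which fields arise in this way. The topology of $\widehat G$ is only part of the answer. A sequence of representations can have several limits, each with a multiplicity, and one has to know how the Hilbert spaces of the limits sit inside those of the sequence.

A connected, simply connected Lie group $G$ is *completely solvable* if its Lie algebra $\mathfrak g$ has a complete flag of ideals. This class contains all simply connected nilpotent groups and all Iwasawa groups $AN$. For such a group the orbit method identifies $\widehat G$ with $\mathfrak g^*/G$ as a topological space [Lep-Lud]. One would like to read off the C\*-algebra from the orbits as well.

Descriptions by operator fields go back to [Fe]. They are known for the $ax+b$-like groups [Lin-Lud], for the Heisenberg and thread-like groups [Lu-Tu], and for the group $N_{6,28}$ [In-Li-Lu], which was the starting point of this work. The general results cut $\widehat G$ into finitely many Hausdorff pieces, depending on a choice of basis. The corresponding subquotients have continuous trace for exponential groups [Cu]. They are of the form $C_0(\Gamma,\mathcal K)$ for nilpotent groups [Be-Be-Lu] and for completely solvable groups [Be-Be]. These results do not say how the pieces fit together, even when their orbits have the same dimension. Canonical pieces have been treated when the orbits are affine, namely for two-step groups [Lip-Ro] and for flat generic orbits [Go-Ku]. There the spectrum is Hausdorff. That limits with multiplicities occur in general was shown in [Lu].

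In this paper we keep all orbits of one dimension together. Let $X_d\subset\mathfrak g^*$ be the union of the orbits of dimension $2d$, and put
$$J_d=\bigcap_{\dim O<2d}\ker\pi_O,\qquad \mathcal A_d=J_d/J_{d+1}.$$
The orbits foliate $X_d$. Their symplectic structure gives an explicit twist $\Sigma_d$ of the groupoid $\mathcal G_d$ of this foliation. Our main result, Theorem 7.1, implies that
$$\mathcal A_d\otimes\mathcal K\;\cong\;C^*(\mathcal G_d,\Sigma_d)\otimes\mathcal K .$$
It also identifies the Fourier transform of $\mathcal A_d$. The equivalence is natural, so it passes to every second countable locally compact group containing $G$ as a closed normal subgroup (Theorem 7.3). This covers all simply connected solvable Lie groups and all real linear algebraic groups. We do not compute the extensions between different values of $d$. For a solvable group with non-real roots, our groupoid lives on the dual of the nilradical, and we do not identify it with the groupoid of the group's own coadjoint foliation.

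The main difficulty is that the standard choices of polarizations are discontinuous on $X_d$, and their limits need not satisfy Pukanszky's condition. We therefore use all polarizations at once. We show that the intertwining operators between them, divided by the corresponding operators of a Heisenberg group, are continuous even where two polarizations collide. These operators and their relation to the Maslov index are due to Lion [Lio]; see [Fu-Lu] for exponential groups. Their smoothness on suitable open sets of parameters was proved for nilpotent groups in [La-Mo], and they are used over flat orbits in [Go-Ku]. Foliation algebras are due to Connes [Co] and were studied for particular coadjoint foliations in [Die]. For the idea of quantizing Poisson manifolds by twisted groupoid algebras, see [Ha]. The form of our bimodule is modelled on [Ri].

In Section 2 we introduce the twisted groupoid, and in Section 3 we collect some facts on families of monomial representations. Section 4 constructs the intertwining operators. In Section 5 we prove their continuity and obtain a continuous field over $X_d$. In Section 6 we build the bimodule and treat the boundary of $X_d$. Section 7 contains the main theorems and returns to $N_{6,28}$.

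## 2. The coadjoint orbits and their groupoid

### 2.1. The orbits of a fixed dimension

Throughout, $G$ is completely solvable. We denote subalgebras by Gothic letters and the corresponding connected subgroups by Roman capitals. We fix a Euclidean structure on $\mathfrak g$ and use it to normalize their left Haar measures.

For $\ell\in\mathfrak g^*$ let $\omega_\ell(A,A')=\ell([A,A'])$, let $\mathfrak g(\ell)$ be the radical of $\omega_\ell$, and let $\chi_\ell(\exp A)=e^{i\ell(A)}$. For a subspace $\mathfrak m\subset\mathfrak g$, we write $\mathfrak m^\circ$ for its annihilator in $\mathfrak g^*$ and $\mathfrak m^\perp$ for its $\omega_\ell$-orthogonal. A *polarization* at $\ell$ is a subalgebra which is a maximal isotropic subspace. We use the following known results; see [Ber] and [Fu-Lu].

**(R1)** The map $\exp$ is a diffeomorphism. The coadjoint orbits are embedded submanifolds. For an ideal $\mathfrak b$, the stabilizer of a point of $\mathfrak b^*$ in a connected subgroup is connected.

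**(R2)** For a polarization $\mathfrak p$ at $\ell$, the representation $\operatorname{ind}_P^G\chi_\ell$ is irreducible if and only if *Pukanszky's condition* $P\ell=\ell+\mathfrak p^\circ$ holds. Its class $\pi_\ell=\pi_O$ then depends only on $O=G\ell$. The Vergne polarization of any complete flag of ideals satisfies the condition. The map $O\mapsto\pi_O$ is a homeomorphism onto $\widehat G$ [Lep-Lud].

**(R3)** Let $\mathfrak p$ be a subalgebra with $\ell([\mathfrak p,\mathfrak p])=0$. Then $\operatorname{ind}_P^G\chi_\ell$ is the direct integral of the $\pi_{\ell'}$ over $(\ell+\mathfrak p^\circ)/P$, for the image of the Lebesgue measure class [Lip]. For polarizations this is due to Vergne [Ve].

Fix $d$ and put $X=X_d$, a locally closed subset of $\mathfrak g^*$. Let $\mu_O$ be the Liouville measure of an orbit $O$. Given $\ell_0\in X$, choose a complement $\mathfrak e$ of $\mathfrak g(\ell_0)$ and define the *transversal*
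$$T=\{\ell\in X:\ \ell|_{\mathfrak e}=\ell_0|_{\mathfrak e},\ \omega_\ell|_{\mathfrak e}\text{ is non-degenerate}\}.$$
By the inverse function theorem, $(A,\ell)\mapsto\exp(A)\ell$ maps a neighbourhood of $(0,\ell_0)$ in $\mathfrak e\times T$ homeomorphically onto a neighbourhood of $\ell_0$ in $X$. In these charts the measures $\mu_O$ have a continuous positive density. Hence, for a compact neighbourhood $W$ of the identity in $G$, the function $\ell\mapsto\mu_{G\ell}(W\ell)$ and its reciprocal are locally bounded on $X$.

**Proposition 2.1.** *The orbits in $X$ are closed in $X$. For each compact $C\subset X$ there are a compact $W\subset G$ and an integer $N$ such that, for every orbit $O$, the set $O\cap C$ is covered by at most $N$ sets $W\ell$ with $\ell\in O\cap C$. In particular, $\sup_O\mu_O(C)<\infty$.*

*Proof.* The group $G$ is a finite product of one-parameter groups. The entries of $\mathrm{Ad}^*(\exp tA)$ are polynomials in $t$ and in real exponentials $e^{ct}$. So the orbits form a definable family in the real exponential field, which is o-minimal [Wi]. We use two properties of o-minimal structures [Dr].

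First, $\dim(\overline O\setminus O)<\dim O$. This gives the first assertion. Second, discrete sets in a definable family are finite of bounded cardinality. This applies to the sets $T\cap O$, because restriction to $\mathfrak e$ is a local diffeomorphism of $O$ at their points. It remains to cover $C$ by finitely many charts. ∎

### 2.2. The twisted groupoid

**Definition 2.2.** Let $\mathcal G=\mathcal G_d$ be the groupoid $\{(g\ell,\ell):g\in G,\ \ell\in X\}$, with the quotient topology from $G\times X$.

The $\mathfrak g(\ell)$ form a vector bundle over $X$ and $G(\ell)=\exp\mathfrak g(\ell)$, so the quotient map is open. Thus $\mathcal G$ is locally compact and Hausdorff, and the $\mu_O$ form a Haar system. Its topology is in general finer than that of $X\times X$.

The spaces $E_\ell=\mathfrak g/\mathfrak g(\ell)$ form a symplectic vector bundle over $X$. Let $\mathbb H_\ell$ be the Heisenberg group with Lie algebra $E_\ell\oplus\mathbb R$ and bracket $\omega_\ell$. We always consider it at the functional given by projection onto $\mathbb R$. Let $\mathcal K_\ell$ be the quotient of $C^*(\mathbb H_\ell)$ by the kernel of the corresponding irreducible representation. The $\mathcal K_\ell$ form a locally trivial bundle of algebras of compact operators.

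We write $t_*$ for transport of structure by $t\in\mathrm{Aut}(G)$. For $g\in G$, the symbol $g_*$ refers to the inner automorphism.

The simply connected group $G(\ell)$ acts symplectically on $E_\ell$. It therefore has a metaplectic representation $\mathrm{met}_\ell$ by multipliers of $\mathcal K_\ell$, which implements $s\mapsto s_*$. In the Schrödinger model of a $G(\ell)$-invariant Lagrangian, this is the natural action on half-densities. Put
$$u_\ell(s)=\chi_\ell(s)\,\mathrm{met}_\ell(s),\qquad s\in G(\ell).$$

**Definition 2.3.** Let $\mathcal B=\mathcal B_d$ be the space of triples $(g,\ell,k)$ with $g\in G$, $\ell\in X$ and $k\in\mathcal K_\ell$, modulo the relation $(gs,\ell,k)\sim(g,\ell,u_\ell(s)k)$ for $s\in G(\ell)$. It is a Fell bundle over $\mathcal G$ with
$$[g',g\ell,k']\,[g,\ell,k]=[g'g,\ell,(g_*^{-1}k')k],\qquad [g,\ell,k]^*=[g^{-1},g\ell,g_*k^*].$$
Choose a continuous field of rank one projections $e_\ell\in\mathcal K_\ell$, for instance the vacuum projections of a compatible complex structure on $E$. The elements $b$ of norm one over $(\ell',\ell)$ with $b=e_{\ell'}be_\ell$ form a central extension $\Sigma=\Sigma_d$ of $\mathcal G$ by the circle.

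The field $e$ is a full projection in the multiplier algebra of $C^*(\mathcal G,\mathcal B)$. Its corner is the twisted groupoid algebra $C^*(\mathcal G,\Sigma)$, so these two algebras are Morita equivalent [Mu-Wi].

Over an orbit $O=G\ell$, let $\mathcal S_O$ be the homogeneous Hilbert bundle defined by $u_\ell$ acting on the irreducible $\mathcal K_\ell$-module. It is the tensor product of the prequantum line bundle with Kostant's symplectic spinors [Ko]. The element $[g,\ell,k]$ acts between its fibres as $g\circ k$. So sections of $\mathcal B$ act as integral kernels on $L^2(O,\mathcal S_O)$.

**Proposition 2.4.** *The representations on the spaces $L^2(O,\mathcal S_O)$, $O\subset X$, are pairwise inequivalent and are exactly the irreducible representations of $C^*(\mathcal G,\mathcal B)$.*

*Proof* (compare [Cl-Hu]). An irreducible representation gives a representation of $C_0(X)$ with ergodic spectral measure. The space $X/G$ is second countable and $T_1$, so this measure is carried by one closed orbit $O$. The representation then factors through the algebra of $\mathcal B$ restricted to $O\times O$. That algebra consists of the compact operators on $L^2(O,\mathcal S_O)$. ∎

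## 3. Families of monomial representations

**Definition 3.1.** A *leaf* is an affine space $\tau=\ell+\mathfrak p^\circ$, where $\mathfrak p$ is a subalgebra of codimension $d$ and $\ell\in\mathfrak g^*$ vanishes on $[\mathfrak p,\mathfrak p]$. We put $\chi_\tau=\chi_\ell|_P$ and $w_P=(\Delta_G/\Delta_P)^{1/2}$. We realize $\pi_\tau=\operatorname{ind}_P^G\chi_\tau$ on the space $L_\tau$ of square integrable half-densities, that is, of functions satisfying
$$\phi(gp)=\chi_\tau(p)^{-1}w_P(p)^{-1}\phi(g).$$

We often write $\pi$ for $\pi_\tau$. The leaves form a closed subset of an affine Grassmannian. Every orbit meeting a leaf has dimension at most $2d$, so (R3) gives
$$\pi_\tau(J_d)=0\quad\text{if }\tau\cap X=\emptyset. \tag{3.1}$$
Otherwise $\tau\cap X$ is Zariski open in $\tau$, and $\mathfrak p$ is a polarization at each of its points. Its finitely many connected components are then open $P$-orbits.

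For $f\in C_c(G)$ put
$$[f]_\tau(g)=\int_Pf(gp)\chi_\tau(p)w_P(p)\,dp .$$
These vectors are dense in $L_\tau$, and $\langle[f]_\tau,\phi\rangle=\int_Gf\bar\phi$. Exponential coordinates on $P$ show that $\langle[f]_\tau,[f']_\tau\rangle$ is continuous in $\tau$. By the Riemann–Lebesgue lemma it vanishes at infinity. So the $L_\tau$ form a continuous field of Hilbert spaces, as in [Be-Be], on which $G$ and $\mathrm{Aut}(G)$ act continuously.

Let $\tau_n\to\tau$. A bounded sequence $v_n\in L_{\tau_n}$ converges *weakly* to $v\in L_\tau$ if $\langle v_n,[f]\rangle\to\langle v,[f]\rangle$ for all $f$. It converges *strongly* if in addition $\|v_n\|\to\|v\|$. Weak convergence of a bounded sequence of operators means convergence of the matrix coefficients between the vectors $[f]$. We use the same terms when $G$ is replaced by a convergent sequence of connected subgroups.

**Proposition 3.2.** *Let $a\in C^*(G)$, let $W\subset G$ be compact and let $v_n\in L_{\tau_n}$ be bounded.*

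1. *If $v_n$ is supported in $WP_n$, $\tau_n\to\tau$ and $v_n\to v$ weakly, then $\pi(a)v_n\to\pi(a)v$ strongly.*
2. *If $v_n$ is supported in $WP_n$ and $\tau_n\to\infty$, then $\|\pi(a)v_n\|\to0$.*
3. *If $\tau_n\to\tau$ and $v_n\to0$ weakly, then $\|1_{WP_n}\pi(a)v_n\|\to0$.*

*Proof.* We may assume $a\in C_c(G)$. Take $b\geq 0$ in $C_c(G)$, positive on $W$. If $v_n$ is supported in $WP_n$, then $v_n=[f_n]$ with $f_n=bv_n/\int_{P_n}b(\cdot\,p)\,dp$. The $f_n$ are bounded in $L^2(G)$ and have supports in a fixed compact set. Hence the functions $a*f_n$ are relatively compact for the uniform norm. Since $\pi(a)v_n=[a*f_n]$, we obtain (1) and (2).

For (3), let $v_n'$ be unit vectors supported in $WP_n$. By (1), every subsequence of $\pi(a^*)v_n'$ has a strongly convergent subsequence. So $\langle v_n,\pi(a^*)v_n'\rangle\to0$. ∎

The next statement is a form of operator norm localization; compare [Ch-Te-Wa-Yu] and [Sa].

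**Proposition 3.3.** *Let $a\in C^*(G)$ and $\varepsilon>0$. There is a compact $W\subset G$ with the following property. For every leaf $\tau$ and every non-zero $v\in L_\tau$, there is a continuous function $\theta\ge0$ on $G/P$ such that*
$$\|\theta v\|=1,\qquad \|\pi(a)\theta v\|^2\ge\|\pi(a)v\|^2/\|v\|^2-\varepsilon,$$
*and $\operatorname{supp}\theta\subset Wx$ for every $x\in\operatorname{supp}\theta$.*

*Proof.* Choose $f\in C_c(G)$ with $\|f-a^*a\|<\varepsilon/3$. Since $G$ is amenable, there is a probability measure $\nu$ with density in $C_c(G)$ such that
$$\|f\|_1\,\|\nu*\delta_g-\nu\|<\varepsilon/3\qquad\text{for }g\in\operatorname{supp}f .$$
For $x\in G/P$, let $m(x,w)\,dw$ be the image of $\nu$ under $g\mapsto gx$. Here $dw$ is a fixed smooth positive measure on $G/P$. Then
$$0\le1-\int m(gx,w)^{1/2}m(x,w)^{1/2}\,dw\le\|\nu*\delta_g-\nu\| .$$
Put $v_w=m(\cdot,w)^{1/2}v$, so that $\int\|v_w\|^2dw=\|v\|^2$. By the last inequality, $\int\langle\pi(f)v_w,v_w\rangle dw$ is within $\varepsilon\|v\|^2/3$ of $\langle\pi(f)v,v\rangle$. Hence
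$$\int\|\pi(a)v_w\|^2dw\ge\|\pi(a)v\|^2-\varepsilon\|v\|^2 .$$
So some normalized $v_w$ has the required properties, with $W=(\operatorname{supp}\nu)^{-1}\operatorname{supp}\nu$. ∎

## 4. The intertwining operators

In this section $\ell\in X$ is fixed. For a polarization $\mathfrak p$ at $\ell$ we write $L_{\mathfrak p}=L_{\ell+\mathfrak p^\circ}$. We denote by $S_{\mathfrak p}$ the corresponding space for $\mathbb H_\ell$ and the Lagrangian $\mathfrak p/\mathfrak g(\ell)$.

### 4.1. Linear pairs

We give $\operatorname{span}\{1,x,y,xy\}$ the Poisson bracket with $\{x,y\}=1$.

**Definition 4.1.** Two distinct polarizations $\mathfrak p,\mathfrak q$ at $\ell$ form a *linear pair* if $\mathfrak k=\mathfrak p+\mathfrak q$ is a subalgebra which admits a Lie homomorphism
$$h(A)=\ell(A)+\alpha(A)x+\beta(A)y+\lambda(A)xy,\qquad \ker\beta=\mathfrak p,\quad\ker\alpha=\mathfrak q .$$
A *chain* is a finite sequence of polarizations at $\ell$ in which consecutive terms are equal or form a linear pair.

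That $h$ is a homomorphism means that, on $\mathfrak k$,
$$\omega_\ell=\alpha\wedge\beta,\qquad\alpha([\cdot,\cdot])=\alpha\wedge\lambda,\qquad\beta([\cdot,\cdot])=\lambda\wedge\beta,\qquad\lambda([\cdot,\cdot])=0. \tag{4.1}$$
These equations determine $\lambda$ on $\mathfrak p$ and on $\mathfrak q$. So $h$ is unique up to $(\alpha,\beta)\mapsto(c\alpha,\beta/c)$.

If $\lambda\ne0$, then $h(\ker\lambda)$ modulo constants is a non-zero $\mathfrak k$-submodule of $\mathbb Rx\oplus\mathbb Ry$, whose weights are $\mp\lambda$. Hence $\lambda$ or $-\lambda$ is the restriction of a root of $\mathfrak g$. In particular, *$\|\lambda\|$ is bounded by a constant depending only on $\mathfrak g$.*

The group $K$ acts unitarily on $L^2(\mathbb R)$ by affine substitutions and multiplication by phases, according to
$$d\rho(A)=i\ell(A)+i\alpha(A)x-(\beta(A)+\lambda(A)x)\partial_x-\tfrac12\lambda(A).$$
The stabilizer of the point $x=0$ is $P$. So $\operatorname{ind}_P^K\chi_\ell$ is the subrepresentation of functions supported in the open interval $K\cdot0$. After a Fourier transform the same holds for $Q$. Therefore
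$$(R_{\mathfrak p}\phi)(g)=\|\beta\|^{1/2}\phi(g)(0),\qquad (R_{\mathfrak q}\phi)(g)=\Big(\frac{\|\alpha\|}{2\pi}\Big)^{1/2}\int\phi(g)(x)\,dx$$
define intertwining coisometries from $\operatorname{ind}_K^G\rho$ onto $L_{\mathfrak p}$ and $L_{\mathfrak q}$. These formulas are meant for smooth $\phi$ with values in the Schwartz space and compact support modulo $K$.

**Definition 4.2.** Put $F_{\mathfrak q\mathfrak p}=R_{\mathfrak q}R_{\mathfrak p}^*$ and $F_{\mathfrak p\mathfrak p}=1$. Let $F^0_{\mathfrak q\mathfrak p}:S_{\mathfrak p}\to S_{\mathfrak q}$ be the same operator for $\mathbb H_\ell$, where the pair has the same $\alpha,\beta$ and $\lambda=0$.

The operator $F_{\mathfrak q\mathfrak p}$ is an intertwining contraction which does not depend on the choice of $h$, and $F_{\mathfrak p\mathfrak q}=F_{\mathfrak q\mathfrak p}^*$. The operator $F^0_{\mathfrak q\mathfrak p}$ is unitary.

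### 4.2. Reduction by an ideal

Let $d>0$. A complete flag of ideals has two consecutive terms $\mathfrak a\subset\mathfrak b=\mathfrak a+\mathbb RY$ with $\mathfrak a\subset\mathfrak g(\ell)$ and $Y\notin\mathfrak g(\ell)$. They depend only on the flag and on the orbit of $\ell$.

The ideal $\mathfrak b$ is isotropic, and $\mathfrak g^1=\mathfrak b^\perp$ is a subalgebra of codimension one. The form $\omega_\ell$ has rank $2d-2$ on $\mathfrak g^1$. The polarizations of $\mathfrak g^1$ at $\ell^1=\ell|_{\mathfrak g^1}$ are the polarizations of $\mathfrak g$ which contain $\mathfrak b$. The Vergne polarization is one of them, so $\operatorname{ind}_{G^1}^G\pi_{\ell^1}=\pi_\ell$.

For a polarization $\mathfrak p$ put $\mathfrak p'=(\mathfrak p\cap\mathfrak g^1)+\mathfrak b$. If $\mathfrak b\not\subset\mathfrak p$, then $\mathfrak p,\mathfrak p'$ form a linear pair. Indeed, with $\lambda$ the weight of $\mathfrak b/\mathfrak a$, one can take
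$$h(Y)=\ell(Y)+y,\qquad h(A)=\ell(A)+\ell([A,Y])x+\lambda(A)xy\quad(A\in\mathfrak p).$$
Here $K\cdot0=\mathbb R$. So $T_{\mathfrak p}:=F_{\mathfrak p'\mathfrak p}$ is a coisometry, and for some $c>0$
$$(T_{\mathfrak p}\phi)(g)=c\int\phi(g\exp tY)\,e^{it\ell(Y)}\,dt. \tag{4.2}$$
If $\mathfrak b\subset\mathfrak p$, then $\mathfrak p'=\mathfrak p$ and $T_{\mathfrak p}=1$. The same construction applies to $\mathbb H_\ell$, with the centre in place of $\mathfrak a$ and the image of $Y$ in place of $Y$.

**Proposition 4.3.** *If $\mathfrak p,\mathfrak q$ form a linear pair, then $\mathfrak p',\mathfrak q'$ are equal or form a linear pair, and*
$$T_{\mathfrak q}F_{\mathfrak q\mathfrak p}T_{\mathfrak p}^*=\zeta\,F_{\mathfrak q'\mathfrak p'},\qquad|\zeta|=1 .$$
*The same identity holds for $\mathbb H_\ell$, with the same $\zeta$.*

*Proof.* The ideal $\mathfrak a$ lies in $\mathfrak p\cap\mathfrak q$, so (4.1) shows that $h=\ell$ on $\mathfrak a$. There are three cases, and $G$ and $\mathbb H_\ell$ always fall under the same one.

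**Case I.** Suppose $\mathfrak b$ lies in $\mathfrak p$ or in $\mathfrak q$. Taking adjoints, we may assume $\mathfrak b\subset\mathfrak q$. Then either $\mathfrak p'=\mathfrak p$, or $\mathfrak p'=\mathfrak q$ and $F_{\mathfrak q\mathfrak p}=T_{\mathfrak p}$. In both situations $\zeta=1$.

**Case II.** Suppose $\mathfrak b$ lies in $\mathfrak k$ but in neither $\mathfrak p$ nor $\mathfrak q$. Then $\alpha(Y)\beta(Y)\ne0$ and
$$\{h(\mathfrak k),h(Y)\}\subset\mathbb R+\mathbb Rh(Y).$$
If $\lambda(Y)\neq0$, these brackets are constant, since they have no $xy$-term. By (4.1), $\alpha$ and $\beta$ are then both proportional to $\lambda$, which is impossible. So $\lambda(Y)=0$. The linear part of $\{h(A),h(Y)\}$ is now $\lambda(A)(\beta(Y)y-\alpha(Y)x)$. It is proportional to $\alpha(Y)x+\beta(Y)y$ only if $\lambda(A)=0$.

Thus $h$ maps $\mathfrak k$ onto the three-dimensional Heisenberg algebra, and $\mathfrak p'=\mathfrak q'=(\mathfrak p\cap\mathfrak q)+\mathbb RY$. The three operators are induced from unitaries between three Schrödinger models of that algebra. Their product is a scalar which depends only on three lines in the symplectic plane $\mathfrak k/(\mathfrak p\cap\mathfrak q)$. These lines are the same for $\mathbb H_\ell$.

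**Case III.** Suppose $\mathfrak b\not\subset\mathfrak k$. Then $\mathfrak p\cap\mathfrak q=\mathfrak k^\perp$ is not contained in $\mathfrak g^1$. So $\alpha$ and $\beta$ remain independent on $\mathfrak k^1=\mathfrak k\cap\mathfrak g^1$. On $\mathfrak k'=\mathfrak k^1+\mathfrak b$ define $h'=h$ on $\mathfrak k^1$ and $h'=\ell$ on $\mathfrak b$. This makes $\mathfrak p',\mathfrak q'$ a linear pair, with a representation $\rho'$ of $K'$.

We claim that the integral (4.2), with a suitable $c>0$, defines a coisometry
$$U:\operatorname{ind}_K^G\rho\to\operatorname{ind}_{K'}^G\rho' .$$
By induction in stages it suffices to check this for $G=KB$. Identify $\phi$ with the function $\Phi(t)=\phi(\exp tY)$, and put $\widehat\Phi(r)=\int\Phi(t)e^{itr}dt$. If $k\in K$ acts on $\mathfrak b/\mathfrak a$ by $\kappa(k)>0$, then
$$(U\phi)(k)=c\,\kappa(k)^{-1/2}\rho(k)^{-1}\,\widehat\Phi\big((k\ell)(Y)\big).$$
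The map $k\mapsto(k\ell)(Y)$ identifies $KB/K'=K/K^1$ with an open interval, on which $k$ acts with derivative $\kappa(k)^{-1}$. So $U$ is the Fourier transform followed by restriction to this interval. This proves the claim.

Both $T_{\mathfrak p}R_{\mathfrak p}$ and $R_{\mathfrak p'}U$ send $\phi$ to a positive multiple of $g\mapsto\int\phi(g\exp tY)(0)\,e^{it\ell(Y)}dt$. Both are coisometries, so they are equal. In the same way $T_{\mathfrak q}R_{\mathfrak q}=R_{\mathfrak q'}U$. Therefore
$$T_{\mathfrak q}F_{\mathfrak q\mathfrak p}T_{\mathfrak p}^*=R_{\mathfrak q'}UU^*R_{\mathfrak p'}^*=F_{\mathfrak q'\mathfrak p'}.\qquad∎$$

### 4.3. The subspace belonging to a point of a leaf

**Proposition 4.4.** *Any two polarizations at $\ell$ are joined by a chain with at most $2d$ steps. There are unique invariant subspaces $H_{\ell,\mathfrak p}\subset L_{\mathfrak p}$, each carrying one copy of $\pi_\ell$, such that every $F_{\mathfrak q\mathfrak p}$ maps $H_{\ell,\mathfrak p}$ unitarily onto $H_{\ell,\mathfrak q}$. Along a closed chain, the product of the operators $F$ on these subspaces and the product of the operators $F^0$ are the same scalar.*

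*Proof.* We use induction on $d$, the case $d=0$ being trivial. To join $\mathfrak p$ to $\mathfrak q$, pass to $\mathfrak p'$ and $\mathfrak q'$ and join these in $\mathfrak g^1$. Define
$$H_{\ell,\mathfrak p'}=\operatorname{ind}_{G^1}^GH_{\ell^1,\mathfrak p'},\qquad H_{\ell,\mathfrak p}=T_{\mathfrak p}^*H_{\ell,\mathfrak p'} .$$
For polarizations containing $\mathfrak b$, the operators $F$ are induced from those of $G^1$. The operators $F^0$ are induced from those of $\mathbb H_{\ell^1}$, which is a subquotient of $\mathbb H_\ell$. So the assertions hold for these polarizations.

Now take any linear pair and $v\in H_{\ell,\mathfrak p'}$. By Proposition 4.3, $\|T_{\mathfrak q}F_{\mathfrak q\mathfrak p}T_{\mathfrak p}^*v\|=\|v\|$. Since $F_{\mathfrak q\mathfrak p}$ is a contraction, $F_{\mathfrak q\mathfrak p}T_{\mathfrak p}^*v$ lies in the initial space of $T_{\mathfrak q}$. Hence
$$F_{\mathfrak q\mathfrak p}T_{\mathfrak p}^*v=\zeta\,T_{\mathfrak q}^*F_{\mathfrak q'\mathfrak p'}v .$$
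This proves unitarity. Together with the same identity for $\mathbb H_\ell$, it reduces a closed chain to a closed chain in $\mathfrak g^1$. Uniqueness holds because $H_{\ell,\mathfrak p}=L_{\mathfrak p}$ for a Pukanszky polarization. ∎

By uniqueness, $t_*H_{\ell,\mathfrak p}=H_{t\ell,t\mathfrak p}$ for $t\in\mathrm{Aut}(G)$. On $L_{\mathfrak p}$ we have
$$p_*=\chi_\ell(p)^{-1}\pi(p),\qquad p\in P. \tag{4.3}$$
So $H_{p\ell,\mathfrak p}=H_{\ell,\mathfrak p}$.

**Proposition 4.5.** *If a leaf $\tau$ meets $X$, then $L_\tau$ is the orthogonal sum of the spaces $H_{\ell,\mathfrak p}$, one for each $P$-orbit $P\ell$ in $\tau\cap X$.*

*Proof.* By (R3), the length of $\pi_\tau$ is the number of these orbits. So it suffices to prove orthogonality, which we do by induction on $d$. Let $\ell,\ell_1\in\tau\cap X$ lie in different $P$-orbits. If $G\ell\ne G\ell_1$, the two representations are inequivalent and we are done. Otherwise we use the same $\mathfrak a$ and $\mathfrak b$ for both points. Note that $t\mapsto\exp(tY)\ell$ parametrizes the line $\ell+(\mathfrak g^1)^\circ$ affinely.

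Suppose $\mathfrak b\subset\mathfrak p$. Then $\ell$ and $\ell_1$ define the same $\mathfrak g^1$. By the preceding remark, their restrictions to $\mathfrak g^1$ lie in different $P$-orbits. The induction hypothesis applies.

Suppose $\mathfrak b\not\subset\mathfrak p$. The initial space of $T_{\mathfrak p}$ is induced from the spectral subspace of $-i\,d\pi(Y)$ in $\operatorname{ind}_P^{PB}\chi_\tau$ for the interval $(P\ell)(Y)$. The intervals for $\ell$ and $\ell_1$ are disjoint or equal, and in the first case we are done.

In the second case we may assume that $\ell=\ell_1$ on $\mathfrak p+\mathfrak b$. The two points then define the same $\mathfrak p'$, the same leaf for $\mathfrak p'$ and the same $T_{\mathfrak p}$. Suppose $\ell_1=p\exp(tY)\ell$ with $p\in P\cap G^1$. Restriction to $\mathfrak p$ gives $t=0$, a contradiction. So the points lie in different $P'$-orbits, and the previous case applies to $\mathfrak p'$. ∎

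## 5. The continuity and infinity conditions

Let $Z$ be the space of pairs $z=(\ell,\mathfrak p)$, where $\ell\in X$ and $\mathfrak p$ is a polarization at $\ell$. On $X$, a polarization is simply an isotropic subalgebra of codimension $d$. So the projection $Z\to X$ is proper; we call its fibres $Z_\ell$. We now write $L_z$, $H_z$ and $S_z$ for the spaces of Section 4. The $L_z$ form a continuous field over $Z$, and the $S_z$ form a locally trivial one.

### 5.1. The continuity condition

**Proposition 5.1.** *Let $\mathfrak p_n,\mathfrak q_n$ form a linear pair at $\ell_n$. Suppose that $(\ell_n,\mathfrak p_n)\to(\ell,\mathfrak p)$ and $(\ell_n,\mathfrak q_n)\to(\ell,\mathfrak q)$ in $Z$. Then $\mathfrak p,\mathfrak q$ are equal or form a linear pair. Along a subsequence, there is one scalar $\zeta$ of modulus one such that, weakly,*
$$F_{\mathfrak q_n\mathfrak p_n}\to\zeta F_{\mathfrak q\mathfrak p}\qquad\text{and}\qquad F^0_{\mathfrak q_n\mathfrak p_n}\to\zeta F^0_{\mathfrak q\mathfrak p}.$$

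*Proof.* We may assume $\mathfrak k_n\to\mathfrak k$ and $\lambda_n\to\lambda$. Choose $A_n\in\mathfrak k_n$ converging to some $A\in\mathfrak k\setminus(\mathfrak p\cup\mathfrak q)$. Normalize $h_n$ by $\beta_n(A_n)=1$ and put $s_n=\alpha_n(A_n)$. Then $\beta_n$ and $\alpha_n/s_n$ converge to functionals with kernels $\mathfrak p$ and $\mathfrak q$. Since $\mathfrak p$ is maximal isotropic,
$$s_n\,(\alpha_n/s_n)\wedge\beta_n\to\omega_\ell|_{\mathfrak k}\ne0. \tag{5.1}$$

It suffices to prove convergence for the groups $K_n$, before inducing to $G$. Indeed, a matrix coefficient of the induced operator between $[f]$ and $[f']$ is an integral over a fixed compact subset of $G$. Its integrand is a convergent cut-off function times a matrix coefficient of the inducing operator, taken between vectors defined by left translates of $f$ and $f'$. Dominated convergence applies.

**Case I: $\mathfrak p\ne\mathfrak q$.** By (5.1), $s_n$ has a finite non-zero limit. So $h_n$ converges, and its limit makes $\mathfrak p,\mathfrak q$ a linear pair. The defining formulas give $R_{\mathfrak p_n}\psi\to R_{\mathfrak p}\psi$ weakly for every Schwartz function $\psi$. Hence, if $v_n\to v$ strongly, then $R_{\mathfrak p_n}^*v_n\to R_{\mathfrak p}^*v$ weakly in $L^2(\mathbb R)$. These maps are isometries, so the convergence is in norm. The same holds for $\mathfrak q$, and we obtain $\zeta=1$.

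**Case II: $\mathfrak p=\mathfrak q$.** By (5.1), we may assume $s_n\to+\infty$ or $s_n\to-\infty$. Both $\beta_n$ and $\alpha_n/s_n$ converge to the same $\beta$. In the limit (4.1) gives $\beta([\cdot,\cdot])=\lambda\wedge\beta=\beta\wedge\lambda$, so this form is zero. Thus $\mathfrak p$ is an ideal of $\mathfrak k$, and $K=\exp(\mathbb RA)P$.

Define an isometry $j_n:L^2(\mathbb R)\to\operatorname{ind}_{P_n}^{K_n}\chi_{\ell_n}$ by
$$(j_nu)(\exp tA_n)=\|\beta_n\|^{1/2}e^{-it\ell_n(A_n)}u(t),$$
with $j_nu=0$ outside $\exp(\mathbb RA_n)P_n$. Define $j_n'$ for $Q_n$ in the same way, with $\alpha_n/s_n$ in place of $\beta_n$. Both sequences converge strongly to one and the same unitary.

Put $\rho_n^0(t)=e^{-it\ell_n(A_n)}\rho_n(\exp tA_n)$. Let $\delta_0$ be the Dirac measure and $\mathbf 1$ the constant function. For $u,u'\in C_c^\infty(\mathbb R)$,
$$R_{\mathfrak p_n}^*j_nu=\int u(t)\rho_n^0(t)\delta_0\,dt,\qquad R_{\mathfrak q_n}^*j_n'u'=\Big(\frac{|s_n|}{2\pi}\Big)^{1/2}\int u'(t)\rho_n^0(t)\mathbf 1\,dt .$$
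Let $c_n=\lambda_n(A_n)$. The distribution $\rho_n^0(t)\delta_0$ is a point mass at $x_n(t)=\int_0^te^{c_nr}dr$. Its mass is $e^{c_nt/2+is_n\psi_n(t)}$, where $\psi_n(t)=\int_0^tx_n(r)\,dr$. Therefore
$$\langle F_{\mathfrak q_n\mathfrak p_n}j_nu,j_n'u'\rangle=\Big(\frac{|s_n|}{2\pi}\Big)^{1/2}\iint e^{is_n\psi_n(t)}\,e^{c_nt/2}\,u(t+t')\,\overline{u'(t')}\,dt'\,dt .$$
The sequence $c_n$ converges. We have $\psi_n(0)=\psi_n'(0)=0$ and $\psi_n''(t)=e^{c_nt}>0$. By stationary phase, the right-hand side tends to $e^{\pm i\pi/4}\langle u,u'\rangle$, where the sign is that of $s_n$. So $\zeta=e^{\pm i\pi/4}$.

Finally, trivialize the symplectic bundle $E$ near $\ell$ and apply the same argument to the Heisenberg group. The numbers $s_n$ are unchanged, hence so is $\zeta$. ∎

**Definition 5.2.** Let $N_z$ be the space of compact operators from $S_z$ to $L_z$. These spaces form a continuous field of Banach spaces over $Z$. Let $M_z\subset N_z$ consist of the operators with range in $H_z$. For $z,z'\in Z_\ell$, let $I_{z'z}:M_z\to M_{z'}$ be the composite of the isometries
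$$m\mapsto F_{\mathfrak q\mathfrak p}\,m\,(F^0_{\mathfrak q\mathfrak p})^*$$
along a chain. By Proposition 4.4 it does not depend on the chain. We use these maps to identify the spaces $M_z$, $z\in Z_\ell$, with a single space $M_\ell$. We write $m_z$ for the element of $M_z$ representing $m\in M_\ell$.

The space $M_\ell$ is a right Hilbert $\mathcal K_\ell$-module, and $G$ acts on it from the left by $\pi$. For a Pukanszky polarization, $M_z=N_z$.

**Corollary 5.3.** *Let $z_n,z_n'\in Z_{\ell_n}$ converge to $z,z'\in Z_\ell$. If $m_n\in M_{z_n}$ converges to $m\in M_z$, then $I_{z_n'z_n}m_n\to I_{z'z}m$.*

*Proof.* It suffices to prove this along a subsequence of any given subsequence. The chains have bounded length, so we may assume that they converge, and we need only treat one step. Apply Proposition 5.1.

Let $v_n\to v\in H_z$ strongly. Then $F_{\mathfrak q_n\mathfrak p_n}v_n\to\zeta F_{\mathfrak q\mathfrak p}v$ weakly. The operators are contractions and the limit has norm $\|v\|$, so the convergence is strong. The same holds for $F^0$. Now approximate $m$ by operators of finite rank. The two factors $\zeta$ cancel. ∎

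We call a section $\xi$ of $(M_\ell)_{\ell\in X}$ *continuous* if $z=(\ell,\mathfrak p)\mapsto\xi(\ell)_z$ is a continuous section of $N$.

**Theorem 5.4.** *The values of continuous sections are dense in every $M_\ell$. So the $M_\ell$ form a continuous field $M$ over $X$.*

*Proof.* For a continuous section $\sigma$ of $N$ put
$$\delta_\sigma(\ell)=\inf_{m\in M_\ell}\ \sup_{z\in Z_\ell}\|\sigma(z)-m_z\| .$$
Let $m\in M_{\ell_0}$. By Corollary 5.3, $z\mapsto m_z$ is continuous on the compact set $Z_{\ell_0}$. Extend it to a continuous section $\sigma_m$ of $N$.

We claim that $\delta_{\sigma_m}(\ell_n)\to0$ if $\ell_n\to\ell_0$. Choose $z_n\in Z_{\ell_n}$ satisfying Pukanszky's condition, so that $\sigma_m(z_n)\in M_{z_n}$. Let $z_n'\in Z_{\ell_n}$ be arbitrary. By properness we may assume $z_n\to z$ and $z_n'\to z'$. Then $\sigma_m(z_n')$ converges to $m_{z'}$, and by Corollary 5.3 so does $I_{z_n'z_n}\sigma_m(z_n)$. This proves the claim.

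Now suppose that $\delta_\sigma<\varepsilon$ everywhere. For each $\ell$ choose $m\in M_\ell$ with $\|\sigma-\sigma_m\|<\varepsilon$ on $Z_\ell$. By properness and the claim, $\|\sigma-\sigma_m\|<\varepsilon$ and $\delta_{\sigma_m}<\varepsilon/2$ over a neighbourhood of $\ell$. A partition of unity on $X$ gives a section $\sigma'$ with $\|\sigma'-\sigma\|\le\varepsilon$ and $\delta_{\sigma'}<\varepsilon/2$ everywhere.

Iterating, we obtain a continuous section of $M$ within $2\varepsilon$ of $\sigma$. We may start from $\sigma=\theta\sigma_m$ for any $m\in M_{\ell_0}$, where $\theta$ is a cut-off function on $X$ with small support and $\theta(\ell_0)=1$. This proves density. ∎

The module operations and the actions of $G$ and $\mathrm{Aut}(G)$ on $M$ are continuous, since they are continuous over $Z$. Let $C_c(X,M)$ be the space of continuous sections with compact support. These sections are our *coherent states*. For such a section put
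$$\xi^g(\ell)=\pi(g)\,g_*^{-1}\xi(g\ell).$$
The map $g\mapsto\xi^g$ is continuous for the uniform norm.

### 5.2. The infinity condition

For $s\in G(\ell)$ we have $s_*=\mathrm{met}_\ell(s)$ on $S_z$. With (4.3) this gives
$$s_*m=\pi(s)\,m\,u_\ell(s)^{-1},\qquad m\in M_\ell. \tag{5.2}$$
For each orbit $O\subset X$ fix a point $\ell\in O$ and a Pukanszky polarization, and let $\mathcal H_O$ be the resulting space of $\pi_O$. By (5.2), the rule $g_*m\mapsto\pi_O(g)\circ m\circ g^{-1}$ is well defined. It identifies $M_{g\ell}$ with the compact operators from the fibre of $\mathcal S_O$ at $g\ell$ to $\mathcal H_O$.

Under these identifications, $\xi^g(\ell)=\xi(g\ell)\circ g$ for all $\ell\in X$. Hence, for $\xi,\eta\in C_c(X,M)$, the kernel
$$\langle\xi,\eta\rangle(g\ell,\ell):=\xi(g\ell)^*\eta(\ell)=[g,\ell,\xi^g(\ell)^*\eta(\ell)]$$
is a continuous section of $\mathcal B$.

The next proposition says that different returns of an orbit to a compact set give asymptotically orthogonal states.

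**Proposition 5.5.** *The section $\langle\xi,\eta\rangle$ vanishes at infinity on $\mathcal G$.*

*Proof.* Let $\gamma_n=(g_n\ell_n,\ell_n)$ have no convergent subsequence in $\mathcal G$. We must show that $\langle\xi,\eta\rangle(\gamma_n)\to0$ along a subsequence. Since the supports are compact, we may assume $\ell_n\to\ell$ and $g_n\ell_n\to\ell_1$ in $X$. Choose polarizations $\mathfrak p_n$ at $\ell_n$. We may assume $\mathfrak p_n\to\mathfrak p$ and $g_n\mathfrak p_n\to\mathfrak p_1$.

The unitary $r_g=\pi(g)^{-1}g_*:L_\tau\to L_{g\tau}$ is a positive multiple of right translation by $g$. By finite rank approximation, it suffices to prove that
$$\langle r_{g_n}v_n,v_n'\rangle\to0\qquad\text{if } v_n\to v\in H_{\ell,\mathfrak p}\text{ and }v_n'\to v'\in H_{\ell_1,\mathfrak p_1}\text{ strongly.}$$
Suppose the cosets $g_nP_n$ eventually miss every compact set. Then $r_{g_n}[f]$ and $[f']$ eventually have disjoint supports, and we are done.

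Otherwise we may assume $g_n\in k_nP_n$ with $k_n$ convergent. Applying $r_{k_n}^{-1}$, we reduce to the case $g_n\in P_n$. Then $r_{g_n}$ is a scalar, $\mathfrak p_1=\mathfrak p$ and $\ell_1\in\ell+\mathfrak p^\circ$.

Suppose $\ell_1=p\ell$ with $p\in P$. The orbit maps $P_n\to\ell_n+\mathfrak p_n^\circ$ converge to a submersion. By the implicit function theorem, $g_n\ell_n=p_n\ell_n$ with $p_n\to p$. Then $\gamma_n$ converges, a contradiction. So $P\ell_1\ne P\ell$, and $v\perp v'$ by Proposition 4.5. ∎

## 6. The bimodule and the boundary condition

**Definition 6.1.** For $\xi\in C_c(X,M)$ and $O\subset X$, define
$$V_\xi(O):L^2(O,\mathcal S_O)\to\mathcal H_O,\qquad V_\xi(O)\phi=\int_O\xi(\ell)\phi(\ell)\,d\mu_O(\ell).$$
By Proposition 2.1, these operators are compact and bounded uniformly in $O$. Let $\mathcal E$ be the uniform closure of the fields $V_\xi$. Let $D^*_d(G)$ be the closed linear span of the fields
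$$O\mapsto V_\xi(O)V_\eta(O)^*=\int_O\xi(\ell)\,\eta(\ell)^*\,d\mu_O(\ell). \tag{6.1}$$

For $a\in C^*(G)$ we now write $\hat a$ for the field $(\pi_O(a))_{O\subset X}$. Since $\hat aV_\xi=V_{\pi(a)\xi}$, we have $\hat aD_d^*(G)\subset D_d^*(G)$.

**Proposition 6.2.** *The space $D_d^*(G)$ is a liminal C\*-algebra, and $\mathcal E$ is an imprimitivity bimodule between it and $C^*(\mathcal G,\mathcal B)$. The irreducible representations of $D_d^*(G)$ are the evaluations at the orbits $O\subset X$, and they are pairwise inequivalent.*

*Proof.* By Proposition 2.4 we may regard $C^*(\mathcal G,\mathcal B)$ as an algebra of operator fields on the spaces $L^2(O,\mathcal S_O)$.

The field $V_\xi^*V_\eta$ has the kernel $\langle\xi,\eta\rangle$. By Proposition 5.5, multiplication by a suitable cut-off function in $C_c(\mathcal G)$ changes this kernel by at most $\varepsilon$. By Schur's test, the operators then change by at most $\varepsilon\sup_O\mu_O(C)$, where $C$ is a compact set containing both supports. Hence $\mathcal E^*\mathcal E\subset C^*(\mathcal G,\mathcal B)$.

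For $b\in C_c(\mathcal G,\mathcal B)$ we have $V_\xi b=V_{\xi*b}$, where
$$(\xi*b)(\ell)=\int\xi(\ell')\,b(\ell',\ell)\,d\mu_{G\ell}(\ell').$$
This section is continuous, because $\xi(g\ell)[g,\ell,k]=\xi^g(\ell)k$ is continuous in $(g,\ell,k)$. So $\mathcal E$ is a Hilbert $C^*(\mathcal G,\mathcal B)$-module, and $D_d^*(G)$ is its algebra of compact operators.

By Theorem 5.4, $\mathcal E$ is non-zero at every orbit. It is therefore full, by Proposition 2.4. The ranges of the $V_\xi(O)$ span a non-zero $G$-invariant subspace of $\mathcal H_O$, which is dense. So $\mathcal E$ carries the representation on $L^2(O,\mathcal S_O)$ to the evaluation on $\mathcal H_O$. The remaining assertions follow. ∎

The boundary condition, namely vanishing on the orbits of lower dimension, forces a Fourier transform into $D_d^*(G)$.

**Proposition 6.3.** *If $a\in J_d$, then $\hat a\in D_d^*(G)$.*

*Proof.* Suppose not. Let $(b_n)$ be an approximate unit of the separable algebra $D_d^*(G)$. Since $\hat ab_n\in D_d^*(G)$, there is $\delta>0$ with $\|\hat a(1-b_n)\|>\delta$ for all $n$. Applying $1-b_n$ to suitable unit vectors, we find orbits $O_n$ and vectors $v_n\in\mathcal H_{O_n}$ such that
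$$\|v_n\|\le1,\qquad\|\pi(a)v_n\|>\delta,\qquad\|V_\xi(O_n)^*v_n\|\to0\ \text{ for all }\xi. \tag{6.2}$$
A leaf $\tau_n$ contained in $O_n$ satisfies Pukanszky's condition. So we can regard $v_n$ as a vector of $L_{\tau_n}$, uniquely up to a phase.

**Step 1.** *If leaves $\tau_n\subset O_n$ converge, along a subsequence, to a leaf $\tau$ which meets $X$, then $v_n\to0$ weakly along this subsequence.*

Let $v$ be a weak limit point and let $\ell\in\tau\cap X$. Choose $\ell_n\in\tau_n$ converging to $\ell$. The functions
$$g\mapsto\|\xi(g\ell_n)^*v_n\|=\|\xi^g(\ell_n)^*v_n\|$$
are equicontinuous at the identity. For each neighbourhood $W$ of the identity, $\mu_{O_n}(W\ell_n)$ is bounded below. So (6.2) implies $\|\xi(\ell_n)^*v_n\|\to0$. Thus $\xi(\ell)^*v=0$ for all $\xi$, and $v\perp H_{\ell,\mathfrak p}$ by Theorem 5.4. Proposition 4.5 gives $v=0$.

**Step 2.** Write $a=a_1a_2$ with $a_1,a_2\in J_d$. Fix leaves $\tau_n\subset O_n$ and put $u_n=\pi(a_2)v_n\in L_{\tau_n}$. For a compact $C\subset X$ let
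$$\Omega_n(C)=\{gP_n\in G/P_n:\ g\tau_n\cap C\ne\emptyset\}.$$
*Then $\|1_{\Omega_n(C)}u_n\|\to0$.*

Indeed, the leaves $g\tau_n$ are the fibres of an equivariant map $O_n\to G/P_n$. By Proposition 2.1, $\Omega_n(C)$ is therefore covered by at most $N$ sets $Wg_nP_n$ for which $g_n\tau_n$ meets $C$. Here $N$ and $W$ do not depend on $n$. The leaves meeting $C$ form a compact set. After right translation by $g_n$, Step 1 and Proposition 3.2(3) show that the norm of $u_n$ on each of these sets tends to zero.

**Step 3.** By a diagonal argument, there are compact sets $C_n\subset X$ which eventually contain every compact subset of $X$ and still satisfy $\|1_{\Omega_n(C_n)}u_n\|\to0$. Put $u_n'=u_n-1_{\Omega_n(C_n)}u_n$. These vectors are bounded, and $\|\pi(a_1)u_n'\|>\delta/2$ for large $n$.

Apply Proposition 3.3 to $a_1$ and $u_n'$. The support of the resulting function $\theta$ contains a point $g_nP_n\notin\Omega_n(C_n)$. Translate on the right by $g_n$. We obtain a compact set $W$, leaves $\tau_n'=g_n\tau_n$, and unit vectors $u_n''\in L_{\tau_n'}$ supported in $Wg_nP_ng_n^{-1}$, such that
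$$\tau_n'\cap C_n=\emptyset,\qquad\liminf_n\|\pi(a_1)u_n''\|>0 .$$
By Proposition 3.2(2), the leaves $\tau_n'$ do not tend to infinity. So we may assume $\tau_n'\to\tau'$.

A point of $\tau'\cap X$ would be the limit of points $\ell_n\in\tau_n'\subset X$. These would lie in a compact subset of $X$, hence eventually in $C_n$. So $\tau'\cap X=\emptyset$, and $\pi_{\tau'}(a_1)=0$ by (3.1). Proposition 3.2(1) now gives $\|\pi(a_1)u_n''\|\to0$ along a subsequence, a contradiction. ∎

## 7. The C\*-algebra of $G$

### 7.1. Completely solvable groups

**Theorem 7.1.** *Let $G$ be a completely solvable Lie group and $d\ge0$.*

1. *The Fourier transform is an isomorphism of $\mathcal A_d=J_d/J_{d+1}$ onto the algebra $D_d^*(G)$, the closed span of the fields (6.1).*
2. *The bimodule $\mathcal E$ is an $\mathrm{Aut}(G)$-equivariant Morita equivalence between $\mathcal A_d$ and $C^*(\mathcal G_d,\mathcal B_d)$.*
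3. *In particular, $\mathcal A_d$ is stably isomorphic to the twisted foliation algebra $C^*(\mathcal G_d,\Sigma_d)$.*

*Proof.* By Proposition 6.3, the Fourier transform embeds $\mathcal A_d$ in $D_d^*(G)$. By (R2), the orbits of dimension less than $2d$ form a closed subset of $\widehat G$. So the representations $\pi_O$, $O\subset X$, are non-zero on $J_d$. Their restrictions to $J_d$ are therefore irreducible and pairwise inequivalent.

By Proposition 6.2, $\mathcal A_d$ is thus a rich subalgebra of the liminal algebra $D_d^*(G)$. The Stone–Weierstrass theorem [Di, 11.1.4] gives (1).

An automorphism $t$ acts on $C_c(X,M)$ by $(t\xi)(\ell)=t_*\xi(t^{-1}\ell)$. This action is continuous for the inductive limit topology. It preserves the Liouville measures and is compatible with the module operations and inner products, which involve no choices. So it extends to a strongly continuous action on $\mathcal E$, and Proposition 6.2 gives (2).

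Morita equivalent separable C\*-algebras are stably isomorphic, which gives (3). ∎

**Corollary 7.2.** *The algebra $\mathcal A_d$ has bounded trace. It is Morita equivalent to the twisted C\*-algebra of an étale equivalence relation, hence to a C\*-algebra with a diagonal in the sense of [Ku].*

*Proof.* If $\xi=\xi e$, then
$$\operatorname{Tr}V_\xi(O)V_\xi(O)^*=\int_O\|\xi(\ell)\|^2\,d\mu_O(\ell).$$
This is bounded in $O$ by Proposition 2.1. These elements generate a dense ideal, because $e$ is full.

For the second assertion, take a countable disjoint union of small transversals which meets every orbit. The pullback of $\mathcal G$ to it is étale and principal, and it is equivalent to $\mathcal G$. Apply the equivalence theorem [Mu-Wi]. ∎

### 7.2. Arbitrary solvable groups and other extensions

Let $\widetilde G$ be a second countable locally compact group containing $G$ as a closed normal subgroup. Let $\widetilde J_d$ be the closed ideal of $C^*(\widetilde G)$ generated by $J_d\,C^*(\widetilde G)$.

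Let $\widetilde{\mathcal G}_d$ be the quotient of the action groupoid $\widetilde G\times X_d$ by the relation $(gs,\ell)\sim(g,\ell)$, $s\in G(\ell)$. It is locally compact and Hausdorff. The Liouville measures and a Haar measure of $\widetilde G/G$ give it a Haar system. The formulas of Definition 2.3, with $g\in\widetilde G$, define a Fell bundle $\widetilde{\mathcal B}_d$ and a twist $\widetilde\Sigma_d$ over it.

**Theorem 7.3.** *The ideals $\widetilde J_d$ form a finite composition series of $C^*(\widetilde G)$, and $\widetilde J_d/\widetilde J_{d+1}$ is Morita equivalent to $C^*(\widetilde{\mathcal G}_d,\widetilde\Sigma_d)$.*

*This applies to every connected, simply connected solvable Lie group $\widetilde G$, with $G$ its nilradical. In that case the isotropy groups of $\widetilde{\mathcal G}_d$ are abelian.*

*Proof.* By [Gr, Propositions 1 and 12], $C^*(\widetilde G)$ is the twisted crossed product $C^*(G)\rtimes(\widetilde G,G)$, and
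$$\widetilde J_d/\widetilde J_{d+1}=\mathcal A_d\rtimes(\widetilde G,G).$$
For $g\in G$, translation on the spaces $L^2(O,\mathcal S_O)$ is a unitary multiplier $\Lambda(g)$ of $C^*(\mathcal G,\mathcal B)$. The identifications of Section 5.2 give
$$V_{g\xi}=\pi(g)V_\xi\Lambda(g)^{-1}.$$
So $\mathcal E$ is a Morita equivalence of twisted actions of $(\widetilde G,G)$. By [Ec], the twisted crossed products are Morita equivalent. It remains to identify $C^*(\mathcal G,\mathcal B)\rtimes(\widetilde G,G)$ with $C^*(\widetilde{\mathcal G}_d,\widetilde{\mathcal B}_d)$.

Let $\mathcal C$ be the algebra of $C_0$-sections of $(\mathcal K_\ell)$. The algebra $\mathcal C$ and the group $\widetilde G$ act covariantly by multipliers of $C^*(\widetilde{\mathcal G}_d,\widetilde{\mathcal B}_d)$. The integrated form $q$ of this pair sends a compactly supported section $f(g,\ell)\in\mathcal K_\ell$ to the integral of $[g,\ell,f(g,\ell)]$ over the cosets $gG(\ell)$, against a continuous positive density.

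A cut-off function for these cosets gives a continuous linear right inverse of $q$ on $C_c(\widetilde{\mathcal G}_d,\widetilde{\mathcal B}_d)$. By the disintegration theorem [Mu-Wi], the representations of $C^*(\widetilde{\mathcal G}_d,\widetilde{\mathcal B}_d)$ are therefore the covariant representations of $(\mathcal C,\widetilde G)$ which vanish on $\ker q$. The same holds for $G$, with a map $q_G$.

Now $f\in\ker q$ if and only if, for every $t\in\widetilde G$, the restriction of $f(t\,\cdot,\cdot)$ to $G\times X$ lies in $\ker q_G$. By Fubini's theorem, a covariant representation whose restriction to $G$ vanishes on $\ker q_G$ also vanishes on $\ker q$. The converse holds because $C_c(\widetilde G)*\ker q_G\subset\ker q$. So the two algebras have the same representations, namely the covariant representations of $(\mathcal C,\widetilde G)$ whose restriction to $G$ factors through $C^*(\mathcal G,\mathcal B)$. Passing to the corner of $e$ gives the first assertion.

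Finally, the isotropy group $\widetilde G(\ell)/G(\ell)$ embeds in $\widetilde G/G$, which is abelian in the solvable case. ∎

### 7.3. The group $N_{6,28}$

We use the basis $A,B,P,Q,R,S$ of [In-Li-Lu] and the dual coordinates $(a,b,p,q,r,s)$. By the list in Section 3 of that paper, $X_2$ consists of the following orbits, where $\varepsilon,\nu,\sigma=\pm1$ and $c\in\mathbb R$:
$$\begin{aligned}
\Omega_{\varepsilon\nu}&:\quad r=s=0,\quad\varepsilon p>0,\quad\nu q>0;\\
\Omega^R_{\sigma,c}&:\quad s=0,\quad\sigma r>0,\quad b-a-pq/r=c;\\
\Omega^S_{\sigma,c}&:\quad\sigma s>0,\quad2qs=r^2,\quad b-pr/(2s)=c .
\end{aligned}$$
These are the three sets $\Gamma_3,\Gamma_4,\Gamma_5$ of [In-Li-Lu]. Theorem 7.1 shows how they are glued together.

Take the transversal $a=b=0$, $p=\varepsilon$, $q=\nu$. It consists of four copies of the curve $s(2\nu s-r^2)=0$, a line together with a tangent parabola. The point of tangency lies in $\Omega_{\varepsilon\nu}$. Elsewhere on the curve, $c=-\varepsilon\nu/r$.

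Every orbit with $c\ne0$ meets the transversal exactly twice. These orbits form eight half-lines, each with parameter $1/|c|$. As $|c|\to\infty$, the orbit $\Omega^R_{\sigma,c}$ converges to the two orbits $\Omega_{\varepsilon\nu}$ with $\varepsilon\nu=-\sigma\operatorname{sgn}c$. The orbit $\Omega^S_{\sigma,c}$ converges to the two with $\nu=\sigma$. These limits should be added to those listed in Proposition 5.5 of the arXiv version of [In-Li-Lu].

On the transversal, the arrows other than units form sixteen open half-lines, paired by inversion. So the twist is trivial there. Consider the ideal of $\mathcal A_2$ obtained by removing the four orbits with $c=0$. It is Morita equivalent to the algebra of all
$$\big((\zeta_{\varepsilon\nu}),\Phi_1,\dots,\Phi_8\big)\in\mathbb C^4\oplus C_0\big([0,\infty),M_2(\mathbb C)\big)^8$$
in which each $\Phi_j(0)$ is diagonal, with entries the two numbers $\zeta_{\varepsilon\nu}$ attached to the limits of the $j$-th half-line.
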